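# F-singularities modulo a single prime, without perfectoid rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sato and Takagi proved that log canonical and klt singularities in characteristic zero can be certified by reduction modulo a single prime. Their proof rests on perfectoid big Cohen–Macaulay algebras. We prove their theorem by classical methods, using Wronskians of pluricanonical forms.

## 1. Introduction

**Theorem.** Let $\mathcal X$ be a normal integral scheme, flat and of finite type over a discrete valuation ring of mixed characteristic $(0,p)$ with perfect residue field. Let $\Delta\ge0$ be a $\mathbb Q$-Weil divisor with no component in the special fibre $\mathcal X_p$. Let $x_p$ be a normal closed point of $\mathcal X_p$, and let $x_\eta$ be a point of the generic fibre $\mathcal X_\eta$ specializing to $x_p$.

1. Suppose that $K_{\mathcal X_\eta}+\Delta_\eta$ is $\mathbb Q$-Cartier at $x_\eta$ and $K_{\mathcal X_p}+\Delta_p$ is $\mathbb Q$-Cartier at $x_p$. If $(\mathcal X_p,\Delta_p)$ is strongly $F$-regular at $x_p$, then $(\mathcal X_\eta,\Delta_\eta)$ is klt at $x_\eta$.
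2. Suppose that $K_{\mathcal X}+\Delta$ is $\mathbb Q$-Cartier at $x_p$. If $(\mathcal X_p,\Delta_p)$ is sharply $F$-pure at $x_p$, then $(\mathcal X_\eta,\Delta_\eta)$ is log canonical at $x_\eta$.

Over $\mathbb Z_{(p)}$ this gives Theorem A of Sato–Takagi [ST] in full. Cartier indices may be divisible by $p$, and in (1) the total space need not be log $\mathbb Q$-Gorenstein. We do not treat the variants in [ST] over more general bases, or their separate equal-characteristic Theorem B.

**Previous work.** Hara and Watanabe [HW] needed infinitely many primes. Zhu [Zh] used jet schemes to treat a single prime when $\mathcal X$ is affine space. Ma and Schwede [MS] proved (1) for log $\mathbb Q$-Gorenstein total spaces, by building a theory of test ideals on André's perfectoid big Cohen–Macaulay algebras. Sato and Takagi extended that theory to triples and combined its restriction theorem with arguments of Kawakita and Esnault–Viehweg. Perfectoid purity [B+, C+] gives another route to (2) for complete intersections. Every proof of the full theorem that I know uses perfectoid algebras.

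**What is new.** The proof below uses no perfectoid rings, big Cohen–Macaulay algebras, test ideals or vanishing theorems. It has three ingredients.

- Wronskians satisfy a valuative inequality. They are multilinear, so the inequality survives interpolation between two valuations.
- Interpolating between the special fibre and a valuation of negative log discrepancy produces such a valuation very close to the special fibre.
- A Frobenius splitting gives an identity among logarithmic forms. Lifting that identity shows that no such valuation exists.

Part (2) is complete in §4. Part (1) needs an additional lattice-point count, given in §5.

The Wronskians are of the kind used in Roth's theorem. The maximality argument in Proposition 2 is adapted from Berkovich [Be, Theorem 1.2.1]. Condition (L) is modelled on Temkin's Kähler seminorm [Te], and the count follows Okounkov's method.

**Results used.** Besides resolution of singularities in characteristic zero, we use the following.

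- **Eisenstein.** If $A$ is a domain with fraction field $Q$, and $f\in Q[[X_1,\dots,X_d]]$ is algebraic over $Q(X)$, then $f(aX)-f(0)\in A[[X]]$ for some nonzero $a\in A$.
- **Izumi–Rees** [Re, HS]. A divisorial valuation centred at the maximal ideal $\mathfrak m$ of an excellent normal local domain is at most a constant times $\operatorname{ord}_{\mathfrak m}$.
- **Kato** [GS, Theorem 9.2.2]. Over a field of characteristic $p$, a closed form fixed by the Cartier operator $\mathsf C$ is a sum of *logarithmic forms* $d\log f_1\wedge\dots\wedge d\log f_n$.
- **Kaveh–Khovanskii** [KK, Theorem 1.6]. Let $\Gamma\subset\mathbb Z^n$ be a semigroup spanning $\mathbb R^n$. Let $Q$ be a closed strongly convex cone with $Q\setminus0$ in the interior of the cone of $\Gamma$. Then all but finitely many points of $Q\cap\mathbb Z\Gamma$ lie in $\Gamma$.

Two standard facts about Frobenius splittings are recalled where they are needed.

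## 2. Setup

Write $O$ for the base ring, $\pi$ for a uniformizer, $K$ for the fraction field and $\mathbf k$ for the residue field. Put
$$(R,\mathfrak m)=\mathcal O_{\mathcal X,x_p},\qquad S=R/\pi R,\qquad d=\dim S,\qquad L=\operatorname{Frac}R.$$
A bar denotes reduction modulo $\pi$. The ring $R$ is smooth over $O$ at its height one primes and at those of $S$.

For $h\in R\setminus\pi R$, consider the condition

> $(\mathrm F_h)$ For some $q=p^e>1$ there is an $S$-linear map $\phi:F^e_*S(\lceil(q-1)\Delta_p\rceil)\to S$ with $\phi(\bar h)=1$.

Sharp $F$-purity is $(\mathrm F_1)$. Strong $F$-regularity is $(\mathrm F_h)$ for all $h$.

**Assume from now on that the conclusion of the theorem fails.** We may assume that some divisor $E$ over $\mathcal X_\eta$, whose centre contains $x_\eta$, has negative log discrepancy. In case (1), arrange this by adding to $\Delta$ a small multiple of $\operatorname{div}h_0$, where $h_0\in R\setminus\pi R$ vanishes on a non-klt centre through $x_\eta$. Small perturbations preserve strong $F$-regularity [SS, Corollary 6.1].

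Fix $r\ge1$ such that $r\Delta$ is integral and $r$ times each divisor assumed $\mathbb Q$-Cartier is Cartier. For $m\in\mathbb Z$ put
$$\mathcal R_m=\{f\in(\Omega^d_{L/K})^{\otimes rm}:\ \operatorname{div}f+rm\Delta\ge0\text{ on }\operatorname{Spec}R\},\qquad \mathcal R=\bigoplus_{m\ge0}\mathcal R_m .$$
Thus $\mathcal R_0=R$. We abbreviate $df_1\wedge\dots\wedge df_d$ to $df$.

**Lemma 1.** After a base change, we may assume that $O$ is complete, $\mathbf k$ is algebraically closed, and the following holds. There are a transcendence basis $y_1,\dots,y_d$ of $L/K$ and a Taylor embedding $R\subset O[[y]]$ with $\mathfrak m\subset\pi O[[y]]$. The $\pi$-adic valuation $v$ of $O[[y]]$, extended to forms by $v(dy)=0$, satisfies $v(\sigma)<0$ for some $\sigma\in\mathcal R_1$.

*Proof.* Let $\sigma\in\mathcal R_1$ be a generator at $x_\eta$. Take a resolution of $\mathcal X_\eta$ on which $E$ appears and $\operatorname{div}\sigma$ has simple normal crossing support. Choose a closed point $o\in E$ whose image specializes to $x_p$.

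Extend $O$ to a complete discrete valuation ring with residue field $\bar{\mathbf k}$, so that $o$ becomes rational and lies over a section $R\to O$. The hypotheses persist. Indeed, the fibres are geometrically normal near $x_p$, the maps $\phi$ extend, and every nonzero element of the new $S$ divides a nonzero element of the old one.

In suitable coordinates at $o$ we have
$$\sigma=g\,y_1^{a_1}\cdots y_d^{a_d}\,(d\log y)^r,\qquad g(0)\ne0,\quad a_1<0.$$
The ring $R$ is a localization of a finitely generated $O$-algebra. Apply Eisenstein's theorem to its generators and to $g/g(0)$. After dividing the $y_i$ by a power of $\pi$, we get $R\subset O+\pi O[[y]]$ and $g/g(0)\in1+\pi O[[y]]$. Then $v(\sigma)=v(g(0))$. Dividing $y_1$ by a further large power of $\pi$ makes this negative. ∎

The residue field of $v$ contains $\mathbf k(y)$, so $v$ is a divisorial valuation of $L$ centred at $\mathfrak m$.

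## 3. Wronskians and interpolation

For $k\ge1$ put
$$N=\binom{k+d}{d},\qquad M=\frac{Nk}{d+1}.$$
There are $N$ multi-indices $\alpha\in\mathbb N^d$ with $|\alpha|\le k$, and $\sum|\alpha|=dM$.

Let $f_1,\dots,f_N\in\mathcal R_m$. Choose a nonzero rational form $\psi$ of the same degree and a transcendence basis $x$ of $L/K$. Write $\partial^{[\alpha]}=\partial_x^\alpha/\alpha!$, and set
$$W_k(f_1,\dots,f_N)=\det\big(\partial^{[\alpha]}(f_i/\psi)\big)_{|\alpha|\le k,\ i}\ \psi^N(dx)^M .$$

This is independent of $\psi$ by the Leibniz rule. It is independent of $x$ by the chain rule: the transition matrix is block triangular, and its diagonal blocks $\operatorname{Sym}^j(\mathrm{Jac})$, $j\le k$, have total determinant $(\det\mathrm{Jac})^M$.

If $r\mid M$, which holds for infinitely many $k$, then
$$W_k(f_1,\dots,f_N)\in\mathcal R_{Nm+M/r}.\tag{1}$$
To check this at a height one prime, take $\psi$ to be a generator and $x$ to be étale coordinates. The $\partial^{[\alpha]}$ then preserve the local ring, and $\Delta\ge0$.

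An *order* is a function $\beta$ from the homogeneous elements of $\mathcal R$ to $\mathbb R\cup\{\infty\}$ such that
$$\beta|_R\ge0,\quad \beta(0)=\infty,\quad \beta(fg)\ge\beta(f)+\beta(g),\quad \beta(f+g)\ge\min(\beta(f),\beta(g)).$$
Sums are always taken within one degree. An order is *Wronskian* if
$$\beta(W_k(f_1,\dots,f_N))\ge\sum\beta(f_i)\quad\text{whenever }r\mid M.$$
The order $\operatorname{ord}_\pi$ along the special fibre is Wronskian, by (1) and $O$-multilinearity. So is $v$, because the $\partial_y^{[\alpha]}$ do not decrease $v$.

A *logarithmic semivaluation* is an order $z$ with $z(1)=0$, $z(fg)=z(f)+z(g)$, and
$$z\big((df_1\wedge\dots\wedge df_d)^r\big)\ge r\sum z(f_i)\qquad\text{for all }f_1,\dots,f_d\in R.\tag{L}$$
Informally, (L) says that logarithmic forms have nonnegative value.

**Proposition 2.** Let $\beta$ be a Wronskian order, and put $\hat\beta(f)=\lim\beta(f^n)/n=\sup\beta(f^n)/n$. If $\hat\beta(g)<\infty$, there is a logarithmic semivaluation $z\ge\hat\beta$ with $z(g)=\hat\beta(g)$.

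*Proof.* If $\lambda<\hat\beta(f)$, then $\beta(f^n)\ge n\lambda-O(1)$. With the binomial theorem, this shows that $\hat\beta$ is an order. We claim that $\mu=\hat\beta$ satisfies
$$\mu\big(W_1(f_0,\dots,f_d)^r\big)\ge r\sum\mu(f_i)\qquad(f_0,\dots,f_d\in\mathcal R_m).\tag{2}$$

We may assume $W_1\ne0$. Consider the $N$ monomials $f^a$ of degree $k$ in $f_0,\dots,f_d$. With $\psi=f_0^k$ and $x_i=f_i/f_0$, their Wronskian matrix is unitriangular. Since $W_1=f_0^{d+1}dx$, we get
$$W_k\big((f^a)_{|a|=k}\big)=\pm W_1(f_0,\dots,f_d)^M .$$
Each $f_i$ has total exponent $M$ in these monomials. So for $\lambda_i<\hat\beta(f_i)$ and $r\mid M$,
$$\frac Mr\,\hat\beta(W_1^r)\ \ge\ \sum_a\beta(f^a)\ \ge\ M\sum\lambda_i-O(N).$$
As $N/M\to0$ when $k\to\infty$, this proves (2).

Let $\mathcal P$ be the set of orders $\mu\ge\hat\beta$ that satisfy (2) and $\mu(f^n)=n\mu(f)$. For $\mu\in\mathcal P$ and $\mu(h)<\infty$, define the increasing limit
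$$\mu_h(f)=\lim_n\big(\mu(h^nf)-n\mu(h)\big).$$
Then $\mu_h\ge\mu$ and $\mu_h(hf)=\mu(h)+\mu_h(f)$. Also $\mu_h\in\mathcal P$, because $W_1(hf_0,\dots,hf_d)=h^{d+1}W_1(f_0,\dots,f_d)$.

Consider those $\mu\in\mathcal P$ with $\mu(gf)=\hat\beta(g)+\mu(f)$ for all $f$, and $\mu(1)=0$. This set contains $\hat\beta_g$. It is closed under suprema of chains and under $\mu\mapsto\mu_h$. By Zorn's lemma it has a maximal element $z$.

Maximality gives $z_h=z$ whenever $z(h)<\infty$. Hence $z(hf)=z(h)+z(f)$ for such $h$, and this is automatic if $z(h)=\infty$. Finally, (2) with $f_0=1$ is (L). ∎

Given a Wronskian order $u$ and $s>0$, define the interpolated order
$$\beta_s(f)=\sup\Big\{\min_i\big(u(f_i)+s\,v(f_i)\big):\ f=\sum f_i\text{ a finite sum}\Big\}.$$
Then $\beta_s\ge u+sv$, and **$\beta_s$ is Wronskian because $W_k$ is multilinear.**

**Lemma 3.** Let $f\ne0$ be homogeneous.

(a) The function $s\mapsto\beta_s(f)$ is concave. Hence so is $s\mapsto\hat\beta_s(f)$.

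(b) If $v(f')\le\lambda$ for every $f'$ with $u(f'-f)>u(f)$, then $\beta_s(f)\le u(f)+s\lambda$.

*Proof.* For $j\in\mathbb Z$ put $H(j)=\sup\{u(g):v(f-g)>j\}$. We show that
$$\beta_s(f)=\inf_j\,(H(j)+sj).$$
This gives (a). It also gives (b), whose hypothesis implies $H(\lfloor\lambda\rfloor)\le u(f)$.

For "$\le$", given $f=\sum f_i$, let $g$ be the sum of the terms with $v(f_i)\le j$.

For "$\ge$", let $A$ be less than the infimum. Choose $g_j$ with $v(f-g_j)>j$ and $u(g_j)\ge A-sj$. We can take $g_j=0$ for $j\ll0$ and $g_j=f$ for $j\gg0$. In the sum $f=\sum(g_j-g_{j-1})$, the $j$th term has $v\ge j$ and $u\ge A-sj$. ∎

## 4. Frobenius splittings and the proof of part (2)

**Lemma 4.** Let $\omega\in(\Omega^d_{L/K})^{\otimes r}$ satisfy $\operatorname{ord}_\pi\omega=0$ and $\operatorname{div}\bar\omega+r\Delta_p=0$. Assume $(\mathrm F_h)$. Then there is $c\in R\setminus\pi R$ with $\mathcal R[1/c]=R[1/c][\omega]$, such that every logarithmic semivaluation $z$ with $z(c)<z(\pi)$ satisfies
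$$(q-1)\,z(\omega)\ge r\,z(h).$$

Here $z$ extends to $\mathcal R[1/c]$ because $z(c)<\infty$. Any multiple of $c$ in $R\setminus\pi R$ has the same property.

*Proof.* Put $F=\operatorname{Frac}S$ and $n=q-1$. By duality for Frobenius [BK, §1.3; SS, §4], there is $\vartheta\in(\Omega_F^d)^{\otimes(-n)}$ with $\operatorname{div}\vartheta\ge n\Delta_p$ and
$$\phi(f)=\mathsf C^e(f\vartheta\psi^q)/\psi\qquad\text{for every nonzero $d$-form }\psi .$$
Over a cyclic Kummer extension $F'/F$ of degree dividing $n$, there is a $d$-form $\zeta$ with $\zeta^n=(\bar h\vartheta)^{-1}$. The Cartier operator is compatible with separable extensions. Taking $f=\bar h$ and $\psi=\zeta$ therefore gives $\mathsf C^e\zeta=\zeta$.

For $a\in\mathbb F_q$, the form $\sum_{i=0}^{e-1}a^{1/p^i}\mathsf C^i\zeta$ is fixed by $\mathsf C$. By independence of characters, $\zeta$ is an $\mathbb F_q$-linear combination of these forms. By Kato's theorem, it is then an $\mathbb F_q$-linear combination of logarithmic forms of $F'$.

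Let $\Lambda$ be the graded $S$-algebra generated by the forms $(d\log f_1\wedge\dots\wedge d\log f_d)^r$ with $f_i\in S\setminus0$. We claim that $\zeta$ is integral over $\Lambda$. It suffices to show that $\zeta$ lies in every valuation ring $\mathcal V\supset\Lambda$ of the field $F'(\zeta)$.

Put $V'=\mathcal V\cap F'$, and let $\mathcal M$ be the $V'$-span of $d\log F^\times$. The ring $V'$ is a localization of the integral closure of $\mathcal V\cap F$ in $F'$. That closure is spanned by Galois eigenvectors $a$, and these satisfy $da=\frac an\,d\log(a^n)\in\mathcal M$. Hence $d\log V'^\times\subset\mathcal M$. The ramification index divides $n$, so $(F'^\times)^n\subset F^\times V'^\times$. Therefore $d\log F'^\times\subset\mathcal M$, and $\zeta\in\bigwedge^d\mathcal M\subset\mathcal V$. This proves the claim.

Put $\xi=\omega^n/h^r$. Then $\bar\xi=(\bar\omega^n\vartheta^r)\zeta^{nr}\in S\zeta^{nr}$ is integral over $\Lambda$. Take a homogeneous integral equation for $\bar\xi$, and lift to $R$ the finitely many elements of $S$ occurring in it. This gives
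$$\xi^l+a_1\xi^{l-1}+\dots+a_l=\pi g\,\xi^l,\qquad g\in R_{(\pi)},$$
where the $a_i$ are polynomials over $R$ in $r$th powers of logarithmic forms.

Choose $c\in R\setminus\pi R$ divisible by $h$ and by the functions in those logarithmic forms, with $cg\in R$ and $\mathcal R[1/c]=R[1/c][\omega]$. If $z(c)<z(\pi)$, then $z(1-\pi g)=0$, and $z(a_i)\ge0$ by (L). The equation forces $z(\xi)\ge0$. ∎

**Proof of part (2).** Let $\omega$ generate $\mathcal R_1$. Then $\mathcal R=R[\omega]$, and $v(\omega)<0$ by Lemma 1. Take $c$ from Lemma 4 with $h=1$, and take $u=\operatorname{ord}_\pi$.

Fix a discrete valuation $w$ of $S$ centred at its maximal ideal. By Izumi–Rees, there is a constant $A$ with $v(f)\le A\,w(\bar f)$ for all $f\in R$. Choose $m\ge1$ with
$$\lambda:=A\,w(\bar c)+m\,v(\omega)<0.$$
Every element of $\mathcal R_{mn}$ congruent to $(c\omega^m)^n$ modulo $\pi$ has $v\le n\lambda$. Lemma 3(b) gives $\hat\beta_s(c\omega^m)\le s\lambda<0$.

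By Proposition 2, there is a logarithmic semivaluation $z\ge u+sv$ with $z(c)+m\,z(\omega)<0$. Thus $z(\omega)<0$. For small $s$ we also have
$$z(c)<-m\,z(\omega)\le-ms\,v(\omega)<1\le z(\pi).$$
This contradicts Lemma 4. ∎

## 5. Proof of part (1)

If $d\le1$, then $R$ is regular and part (2) already gives a contradiction. So assume $d\ge2$.

Now $\mathcal R_1$ may have no generator, and we find a substitute by counting. Counting requires finite colengths, so we replace $\operatorname{ord}_\pi$ by a nearby order centred at $\mathfrak m$. Strong $F$-regularity absorbs the resulting error.

### Step 1. Choices

Choose $\bar\omega$ with $\operatorname{div}\bar\omega+r\Delta_p=0$. The ideal $\{\bar\theta\bar\omega:\theta\in\mathcal R_{-1}\}$ lies in no height one prime of $S$, since $R$ is regular at those primes. So there are a system of parameters $\pi,t_1,\dots,t_d$ of $R$ and $\theta_1,\theta_2\in\mathcal R_{-1}$ with $\bar\theta_i\bar\omega=\bar t_i$. Then
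$$t_2\theta_1=t_1\theta_2+\pi\theta_3\quad\text{for some }\theta_3\in\mathcal R_{-1}.\tag{3}$$
The form $\omega=t_1/\theta_1$ lifts $\bar\omega$. For $f\in\mathcal R_m$ write $f^\flat=f\theta_1^m\in R$.

Choose $h\in R\setminus\pi R$ such that $\operatorname{Spec}R[1/h]$ lies in the smooth locus over $O$ and misses $\operatorname{div}\omega$. Let $c$ be given by Lemma 4 for $\omega$ and $h$. Fix étale coordinates $x_1,\dots,x_d\in R$ at the prime $(\pi)$. Replacing $c$ by a multiple outside $\pi R$, we may assume
$$t_1\mid c,\qquad c\theta_2/\theta_1,\ c\theta_3/\theta_1\in R,\qquad c^{|\alpha|}\partial_x^{[\alpha]}R\subset R\ \text{ for all }\alpha,\qquad c\in O[t].$$

For the third condition, apply Eisenstein's theorem to the Taylor series $\sum_\alpha(\partial^{[\alpha]}f)X^\alpha$ of finitely many generators $f$. Factors of $\pi$ can be removed from the multiplier, because the coefficients lie in $R_{(\pi)}$. For the fourth, $c$ is algebraic over $O[t]$, so it divides a nonzero element of $O[t]$. Again factors of $\pi$ can be removed.

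### Step 2. A lower bound for $z(\omega)$

*There is $\delta>0$ such that $z(\omega)\ge\delta$ for every logarithmic semivaluation $z$ with $z(\pi)\ge1$ and $\frac14\le z(c)\le\frac34$.*

By Lemma 4, these $z$ are nonnegative on $R[\omega]$. They are determined by their values there, and they form a compact set under pointwise convergence. So it suffices to exclude $z(\omega)=0$.

If $z(\omega)=0$, then $z(h)=0$ by Lemma 4. The prime $\mathfrak q=\{f\in R:z(f)>0\}$ contains $\pi$ and $c$ but not $h$. It is therefore a smooth, non-generic point of the special fibre. Choose étale coordinates $f_1,\dots,f_d\in R$ at $\mathfrak q$ with $f_1\in\mathfrak q$. Then $(df)^r/\omega$ is a unit at $\mathfrak q$, so (L) gives $z(\omega)\ge r\,z(f_1)>0$, a contradiction.

### Step 3. The order $u$

The normal domain $\hat R$ is finite over $O[[t]]$, say of rank $D$. For $\rho\in\mathbb R_{>0}^d$, let $\nu_\rho$ be the monomial valuation of $O[[t]]$ with $\nu_\rho(\pi)=1$ and $\nu_\rho(t_i)=\rho_i$. Let $w_1,w_2,\dots$ be its finitely many extensions to $\operatorname{Frac}\hat R$.

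If $f\in R$ has characteristic polynomial $X^D+\sum a_iX^{D-i}$ over $O[[t]]$, the Newton polygon gives
$$u_\rho(f):=\min_jw_j(f)=\min_i\nu_\rho(a_i)/i.\tag{4}$$
In particular, $u_\rho(f)$ is nondecreasing in $\rho$. We also have:

> $(*)$ If $z\ge0$ is a semivaluation on $R$ with $z(\pi)\ge1$ and $z(t_i)\ge\rho_i$ for all $i$, then $z\ge u_\rho$.

Indeed, $z$ extends by continuity to $\hat R$ and is at least $\nu_\rho$ on $O[[t]]$. Now apply $z$ to the characteristic equation of $f$.

Put $\kappa=\nu_\rho(c)+\max\rho_i$. This tends to $0$ with $\rho$, because $\pi\nmid c$. Fix $\rho$ such that $1,\rho_1,\dots,\rho_d$ are linearly independent over $\mathbb Q$ and
$$(dr+2)\kappa<\tfrac12\min(\delta,1).$$
Define
$$u(f)=u_\rho(f^\flat)+dr\kappa m\qquad(f\in\mathcal R_m).$$

*The order $u$ is Wronskian.* By Step 1, the Gauss valuation of the Taylor series,
$$f\longmapsto\min_\alpha\big(w_j(\partial^{[\alpha]}f)+\kappa|\alpha|\big),$$
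satisfies the hypotheses of $(*)$. Hence $w_j(\partial^{[\alpha]}f)\ge u_\rho(f)-\kappa|\alpha|$ for $f\in R$. Now
$$W_k(f_1,\dots,f_N)^\flat=\det(\partial^{[\alpha]}f_i^\flat)\cdot\big((dx)^r\theta_1\big)^{M/r},$$
and the last factor lies in $R$. So $u_\rho(W_k^\flat)\ge\sum u_\rho(f_i^\flat)-dM\kappa$. The extra degree $M/r$ of $W_k$ adds exactly $dM\kappa$ to $u$.

From now on, $\beta_s$ is formed with this $u$.

### Step 4. An upper bound for $z(\omega)$

*If $z\ge\beta_s$ is a logarithmic semivaluation with $z(c)\le1$, then for $m\ge1$ and $0\ne f\in\mathcal R_m$,*
$$z(\omega)\le\frac{z(f)-u(f)}m+\frac\delta2 .\tag{5}$$

Put $\rho'=(z(t_1),\rho_2,\dots,\rho_d)\ge\rho$. By $(*)$, $z\ge u_{\rho'}$ on $R$. By (3),
$$t_2^mf^\flat=\sum_i\binom mi\,t_1^i\pi^{m-i}\,f\theta_2^i\theta_3^{m-i}.$$
Each $f\theta_2^i\theta_3^{m-i}$ lies in $R$, and Step 1 shows that its value under $u_\rho$, hence under $u_{\rho'}$, is at least $u_\rho(f^\flat)-m\kappa$. Since $z(t_1)\le1$, it follows that
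$$z(f^\flat)\ge u_{\rho'}(f^\flat)\ge m\,z(t_1)+u_\rho(f^\flat)-m\kappa-m\rho_2 .$$
As $t_1^mf=f^\flat\omega^m$, we obtain $z(f)\ge m\,z(\omega)+u(f)-(dr+2)\kappa m$. This gives (5).

### Step 5. Counting

For $0\ne f\in\mathcal R_m$, formula (4) gives $u_\rho(f^\flat)=a_0+\sum a_i\rho_i$ for a unique $a\in\frac1{D!}\mathbb N^{d+1}$. Let $j$ be the least index with $w_j(f^\flat)=u_\rho(f^\flat)$. Put $\gamma=(m,a)$, and call $(j,\gamma)$ the *type* of $f$.

For fixed $j$, the vectors $\gamma$ that occur form a semigroup $\Gamma_j$. On it, the function
$$b_j(\gamma)=\sup\{v(f):f\text{ has type }(j,\gamma)\}\in\mathbb Z\cup\{\infty\}$$
is superadditive. Multiplication by a nonzero element of $O[t]$ preserves $j$ and translates $\gamma$ by a fixed vector. In particular, $\Gamma_j$ spans $\mathbb R^{d+2}$ as soon as it has an element with $m>0$. We consider only such $j$.

**Claim.** *For some $j$, some $\gamma\in\Gamma_j$ in the interior of the cone of $\Gamma_j$ satisfies $b_j(n\gamma)\le0$ for all $n\ge1$.*

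Let $\ell_m$ be the $O$-length of $\mathcal R_m/\{v\ge0\}$. Filter $\mathcal R_m$ by type, ordering types first by the value of $u$ and then by $j$. Each $w_j$ has residue field $\mathbf k$, so each type contributes length one. Hence $\ell_m$ is the number of types of degree $m$ with $b_j<0$. These types have $|a|=O(m)$, because $(*)$ gives $u_\rho(f^\flat)\le v(f^\flat)<m\,v(\theta_1)$.

Suppose the claim is false. Then every interior point of $\Gamma_j$ has a multiple with $b_j>0$. So the subsemigroup $\{b_j\ge0\}$ spans the same closed cone as $\Gamma_j$. It also generates the same group: if $b_j(\gamma_0)>0$, it contains $\gamma+n\gamma_0$ for each $\gamma\in\Gamma_j$ and $n\gg0$.

By Kaveh–Khovanskii, for large $m$ the points $(1,a/m)$ with $b_j<0$ lie arbitrarily close to the boundary of the cone. They also lie in a fixed bounded set. The boundary of a convex set has measure zero, so $\ell_m=o(m^{d+1})$.

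On the other hand, choose $0\ne g\in R$ with all $gy_i\in R$. Choose $m_0$ so that $\tau=g\sigma^{m_0}$ has $v(\tau)<0$. The forms $\tau^my^\alpha$ with $|\alpha|\le m$ lie in $\mathcal R_{mm_0}$, and for $e_\alpha\in O$,
$$v\Big(\sum e_\alpha\tau^my^\alpha\Big)=m\,v(\tau)+\min v(e_\alpha).$$
So $\ell_{mm_0}\ge m\binom{m+d}d$. This contradiction proves the claim.

Fix such $j$ and $\gamma$, and write $b=b_j$ and $\lambda=\lim b(n\gamma)/n\le0$. Let $\gamma_c$ be the translation vector of $c$. Since $\gamma$ is interior, Kaveh–Khovanskii gives $n_0\ge1$ with $\gamma'=n_0\gamma-\gamma_c\in\Gamma_j$. For $n\ge1$ and $l\ge0$, superadditivity gives
$$b(n\gamma+l\gamma_c)+l\,b(\gamma')\le b\big((n+ln_0)\gamma\big)\le n\lambda .$$
In particular, $B=-b(\gamma')$ is finite.

Choose $\sigma_n$ of type $(j,n\gamma)$ with $v(\sigma_n)=b(n\gamma)$. Its degree is at least $n$. If $u(f'-f)>u(f)$, then $f'$ and $f$ have the same type. So Lemma 3(b), applied to all powers of $\sigma_n^ic^l$, yields
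$$\hat\beta_s(\sigma_n^ic^l)\le i\,u(\sigma_n)+l\,u(c)+s(in\lambda+lB)\qquad(i\ge1,\ l\ge0).\tag{6}$$

### Step 6. Choosing $s$

For rational $\varepsilon=l/(in)\ge0$, define
$$\Phi_n(s,\varepsilon)=\frac{\hat\beta_s(\sigma_n^ic^l)-i\,u(\sigma_n)}{in}-s\lambda .$$
This is well defined and concave in $\varepsilon$, because $\hat\beta_s$ is an order with $\hat\beta_s(f^k)=k\hat\beta_s(f)$. It is concave in $s$ by Lemma 3(a).

Let $\Phi$ be the pointwise limit of the $\Phi_n$ along a nonprincipal ultrafilter. From $\hat\beta_s\ge u+sv$ and (6),
$$\varepsilon\big(u(c)+s\,v(c)\big)\le\Phi(s,\varepsilon)\le\varepsilon\big(u(c)+sB\big).$$
Hence $G(s)=\lim_{\varepsilon\downarrow0}\Phi(s,\varepsilon)/\varepsilon$ exists and is finite. It is concave, so it is continuous for $s>0$. As $u(c)<\frac12$ and $v(c)\ge1$, we can fix $s$ with $G(s)=\frac12$.

For $\varepsilon=l/(in)>0$, apply Proposition 2 to $\beta_s$ and $\sigma_n^ic^l$. The resulting $z$ satisfies $z(\pi)\ge1$. The affine function
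$$\varepsilon'\longmapsto\frac{z(\sigma_n)-u(\sigma_n)}n-s\lambda+\varepsilon'z(c)$$
is at least $\Phi_n(s,\varepsilon')$, with equality at $\varepsilon'=\varepsilon$. Therefore
$$\frac{\Phi_n(s,2\varepsilon)-\Phi_n(s,\varepsilon)}\varepsilon\le z(c)\le\frac{\Phi_n(s,\varepsilon)-\Phi_n(s,0)}\varepsilon .\tag{7}$$
Using $\lambda\le0$ and (6), we also get
$$\frac{z(\sigma_n)-u(\sigma_n)}n\le\Phi_n(s,\varepsilon)\le\varepsilon\big(u(c)+sB\big).\tag{8}$$

Both bounds in (7) tend to $G(s)=\frac12$ if we first take the limit in $n$ and then let $\varepsilon\to0$. So we can choose $\varepsilon$ and then $n$ such that $\frac14\le z(c)\le\frac34$ and the right side of (8) is less than $\delta/2$. Then (5), with $f=\sigma_n$, gives $z(\omega)<\delta$. This contradicts Step 2 and proves part (1). ∎
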